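\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\Wl}{W^{1,2}_{\mathrm{loc}}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Extremal Domains]{Extremal Domains for Arbitrary Germs,\\ Surfaces, and Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stahl asserted that every function meromorphic at infinity has a unique largest domain of single-valued continuation with a complement of minimal capacity. Komlov recently found an error in the existence proof, proved existence when the singular set is polar, and posed the general case as an open question. We prove existence and uniqueness for every function.

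More generally, we solve the problem on any Riemann surface, in the external field of any positive measure with compact proper support, and for condenser capacity. In the weighted problem uniqueness can fail only if the surface is parabolic and the support splits into two compact sets of equal mass. We also obtain a stability inequality with the best constant, a necessary and sufficient condition for minimality, and the $S$-property.
\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be meromorphic near infinity. Call a compact set $K\subset\mathbb C$ admissible if $\Cb\setminus K$ is a domain in which $f$ has a single-valued meromorphic continuation. Stahl's Unique Existence Theorem \cite[Theorem 2]{St12}, which goes back to \cite{St85}, asserts that there is always a smallest admissible set of minimal logarithmic capacity. This set is central to the convergence theory of Pad\'e approximants.

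Komlov \cite{Ko} has shown that Stahl's existence proof is wrong. It treats a potential as continuous outside a polar set, whereas potentials are only quasi-continuous. Komlov gave a new proof of existence for functions that continue along all paths outside a polar compact set. He asked whether a minimal set exists for every $f$, and whether limits of equilibrium measures along a minimizing sequence are again equilibrium measures \cite[Questions 1 and 2]{Ko}.

We answer both questions affirmatively. We also carry out the two extensions suggested in \cite[Section 1.3]{St12}, to external fields and to condensers, and we do so on an arbitrary Riemann surface.

\subsection{The Classical Case}

Write $g_K$ for the Green function of $\Cb\setminus K$ with pole at infinity, extended by zero.

\begin{theorem}\label{T1}
Let $f$ be any function meromorphic at infinity.

(i) There is an admissible set $K_0$ of minimal capacity that is contained in every admissible set of minimal capacity and differs from it by a polar set.

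(ii) Assume $\capa K_0>0$, and let $K$ be admissible. Put $d_K=|g_K-g_{K_0}|$ at those points outside $K\cup K_0$ where the two continuations of $f$ have the same germ, and $d_K=g_K+g_{K_0}$ at all other points. Then
\begin{equation}\label{classical}
\log\frac{\capa K}{\capa K_0}\ \ge\ \frac1{2\pi}\iint_{\mathbb C}|\nabla d_K|^2\,dx\,dy ,
\end{equation}
and the constant $1/2\pi$ cannot be increased.

(iii) If the $K_n$ are admissible and $\capa K_n\to\capa K_0>0$, then the equilibrium measures of $K_n$ converge weak$^*$ to that of $K_0$.
\end{theorem}

\subsection{Outline}

The general results are stated in Sections \ref{S2}--\ref{S4}; the main one is Theorem \ref{T2}. Section \ref{S5} contains examples, and Section \ref{S6} compares our results and methods with earlier ones. The proofs follow in Sections \ref{S7} and \ref{S8}. The standard facts (F1)--(F8) on which they rest are listed in Section \ref{S9}. No result of \cite{St85,St12} is used.

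\subsection{The Method}

We minimize over functions instead of sets. The competitors are nonnegative Sobolev functions $u$ on the Riemann surface of $f$ that are positive at no more than one point of each fibre. A minimizer is easy to find, but its positivity set is at first only quasi-open, which is essentially the obstacle Stahl met. The obstacle disappears because minimality makes the function
\[
\hat u=u-(\text{the sum of $u$ over the other points of the fibre})
\]
superharmonic, so that $\{\hat u>0\}$ is open. The same superharmonic function then yields uniqueness and stability.

\section{Basic Definitions and Unique Existence}\label{S2}

Throughout, $X$ is a connected Riemann surface, $\nu\ne0$ is a finite positive measure with compact support $E\ne X$, and $f$ is meromorphic in a neighborhood of $E$. This neighborhood need not be connected. A connected surface is hyperbolic if it has a Green function and parabolic otherwise; thus compact surfaces are parabolic. We write q.e.\ for ``outside a polar set''.

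\subsection{The Definition of Problem $(f,\nu)$}

\begin{definition}\label{D1}
An open set $D\subset X$ is \emph{admissible} if each of its components meets $E$ and some meromorphic function on $D$ coincides with $f$ near every point of $D\cap E$.
\end{definition}

From the space of all meromorphic germs over $X$ delete the closed set of germs over points $z\in E$ that differ from the germ $f_z$. Let $\R$ be the union of those components $\R_i$ of the remainder that contain some $f_z$, $z\in E$. There are finitely many of them, and the projection $\pi:\R\to X$ is locally biholomorphic. We identify $z\in E$ with $f_z$, so that
\begin{equation}\label{fibre}
\pi^{-1}(E)=E .
\end{equation}
A \emph{sheet} is an open subset of $\R$ on which $\pi$ is injective. We identify admissible sets with the sheets all of whose components meet $E$. For a function $w$ on $\R$ put
\[
\pi_*w(z)=\sum_{\pi(x)=z}w(x),\qquad w^\circ=(\pi_*w)\circ\pi-w,\qquad \hat w=w-w^\circ .
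\]

On any Riemann surface $Y$, connected or not, we use the conformally invariant notation
\[
\langle v,w\rangle=\frac1{2\pi}\int_Y\nabla v\cdot\nabla w,\qquad \|w\|^2=\langle w,w\rangle,\qquad Lw=-\frac1{2\pi}\Delta w .
\]
Let $\HH(Y)$ consist of all $w\in\Wl(Y)$ for which there are $w_j\in C_c^\infty(Y)$ with $w_j\to w$ a.e.\ and $\|w_j-w\|\to0$. Sobolev functions are taken in their quasi-continuous versions.

Fix a sheet $U\Subset\R$ containing $E$, with $\overline{\pi U}\ne X$, and let $p$ be the Green potential of $\nu$ in $U$. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $E$, and put $\phi=\chi p$. Then $L\phi=\nu-\tau$, where $\tau$ is smooth, has compact support, and satisfies $\tau(\R_i)=\nu(\R_i)$. Let $\A$ be the set of all functions
\[
u=\phi+v\ge0,\qquad v\in\HH(\R),
\]
that are positive at no more than one point of almost every fibre, and put
\[
J(u)=\|v\|^2-2\int v\,d\tau .
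\]
Another choice of $\chi$ replaces $v$ by $v+\beta$ and $\tau$ by $\tau+L\beta$, with $\beta\in C_c^\infty(\R)$. This leaves $\A$ unchanged and adds a constant to $J$. We may therefore shrink the support of $\phi$ whenever values of $J$ are compared. For a sheet $D$ let $\A(D)$ be the set of $u\in\A$ that vanish q.e.\ outside $D$.

\begin{definition}\label{D2}
For admissible $D$ put $c(D)=\inf_{\A(D)}J\in[-\infty,\infty]$, and let $m=\inf_Dc(D)$. An admissible set is \emph{extremal} for Problem $(f,\nu)$ if $c(D)=m$ and $D$ is maximal under inclusion among such sets.
\end{definition}

The next proposition identifies $c(D)$ as the logarithm of a weighted capacity.

\begin{proposition}\label{P1}
Let $D$ be admissible.

(i) If $c(D)$ is finite, then $J$ has a unique minimizer $u_D$ in $\A(D)$. In $D$ it is positive and satisfies $Lu_D=\nu$.

(ii) Let $E\subset D$. If some component of $D$ is parabolic, then $c(D)=-\infty$. Otherwise $c(D)$ is finite and $u_D=\int g_D(\cdot,y)\,d\nu(y)$, with $g_D$ the Green function. For two sets $D,D'$ of the latter kind,
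\begin{equation}\label{green}
c(D)-c(D')=-\iint(g_D-g_{D'})\,d\nu\,d\nu .
\end{equation}
\end{proposition}

For $X=\Cb$ and $\nu=\delta_\infty$ it follows that $c(D)=\log\capa(\Cb\setminus D)+\text{const}$. For a probability measure $\nu$ on $\Cb$ we get the weighted capacity of \cite{BSY,BS}. We do not require $E\subset D$ in Definition \ref{D1}, because the infimum over such sets need not be attained, even when $E$ is a segment \cite[Theorem 2]{BS}.

\subsection{Unique Existence}

Call Problem $(f,\nu)$ \emph{degenerate} if $X$ is parabolic and $X\setminus P$ is admissible for some closed polar set $P$ with $\nu(P)<\frac12\nu(E)$. In the classical case this means that $f$ is single-valued outside a polar set.

\begin{theorem}[Unique Existence Theorem]\label{T2}
(i) The number $m$ is also the infimum of $c(D)$ over the admissible sets that contain $E$. We have $m=-\infty$ if, and only if, the problem is degenerate.

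(ii) A nondegenerate problem has an extremal set. Every admissible $D$ with $c(D)=m$ is contained in an extremal set and differs from it by a polar set. An extremal set contains all points where $p=\infty$; in particular it contains $E$ if $E$ is finite.

(iii) The extremal set of a nondegenerate problem is unique, unless $X$ is parabolic and $E$ is the union of two disjoint compact sets $E_\pm$ with $\nu(E_+)=\nu(E_-)$. In particular it is unique if $E$ is connected or $X$ is hyperbolic. If $D_0\ne D_1$ are extremal, then such a splitting can be chosen so that
\[
\pi_*u_{D_0}=|h|,\qquad \pi_*u_{D_1}=|h+t|\qquad\text{a.e.},
\]
for some $t>0$ and some function $h$ on $X$ with $Lh=\nu|_{E_+}-\nu|_{E_-}$.
\end{theorem}

The exception in (iii) does occur; see Section \ref{S5}.

\subsection{Condenser Capacity}

For $u,u'\in\A$ define the function
\[
d(u,u')=\pi_*|u-u'|
\]
on $X$. It is the analogue of $d_K$ in Theorem \ref{T1}. For an admissible set $D\supset E$ let
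\[
C(D)=\inf\{\|u\|^2:\ u\in\HH(D),\ u\ge1\text{ q.e. on }E\}
\]
be the capacity of the condenser $(E,X\setminus D)$, and let $w_D$ be its capacitary potential, with $0\le w_D\le1$. No measure is involved here, and there are no exceptional cases.

\begin{theorem}\label{T3}
Assume that $E$ is not thin at any of its points, as is the case for a finite union of nondegenerate continua. Among the admissible sets containing $E$ there is one, $D_0$, that minimizes $C$ and contains every other minimizer. For all admissible $D\supset E$,
\[
C(D)\ge C(D_0)+\|d(w_D,w_{D_0})\|^2 .
\]
\end{theorem}

\section{A Global Criterion and Stability}\label{S3}

The function $\hat u_D$ equals $u_D$ on the sheet $D$ and $-(\pi_*u_D)\circ\pi$ on the rest of $\R$.

\begin{theorem}\label{T4}
Let $D$ be admissible with $c(D)$ finite. Then $c(D)=m$ if, and only if, $L\hat u_D\ge\nu$ on $\R$. If $E\subset D$, the condition says that $\hat u_D$ agrees a.e.\ with a superharmonic function on $\R$.
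\end{theorem}

Suppose that $D$ lies on both sides of a smooth arc in $X\setminus E$, and that $f$ continues across the arc from the $+$ side to a different branch. The criterion then requires $\partial u_D/\partial n_+\le\partial u_D/\partial n_-$ on the arc. If $f$ continues from both sides we obtain equality, which is the $S$-property. The one-sided inequalities cannot be omitted; see Section \ref{S5}.

\begin{theorem}[Stability Theorem]\label{T5}
Let $D_0$ be extremal for a nondegenerate problem, and let $\kappa$ be the positive measure $L\hat u_{D_0}-\nu$. For every admissible $D$ with $c(D)<\infty$,
\begin{equation}\label{stab}
c(D)-m=\|d(u_D,u_{D_0})\|^2+2\int_\R u_D\,d\kappa\ \ge\ \|d(u_D,u_{D_0})\|^2 .
\end{equation}
If $D_0$ is the only extremal set and $c(D_n)\to m$, then $d(u_{D_n},u_{D_0})\to0$ in $\Wl(X)$.
\end{theorem}

\section{Topological and Analytic Properties}\label{S4}

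Let $D_0$ be extremal for a nondegenerate problem, regarded now as a subset of $X$. Call $z\in X\setminus E$ \emph{free} if it lies in a disc $V$ such that the branch of $f$ in each component of $D_0\cap V$ extends meromorphically to $V$. The free points form an open set. If $f$ continues along all paths outside a closed polar set $\Sigma$ disjoint from $E$, then every point outside $\Sigma\cup E$ is free.

\begin{theorem}[Structure Theorem]\label{T6}
Put $g=\pi_*u_{D_0}$. The quadratic differential $q=(2\partial g)^2$ is holomorphic on the set of free points, and it has at most a simple pole at an isolated non-free point of $X\setminus E$.

At a free point of $\partial D_0$ there are a local coordinate $\zeta$ and an integer $n\ge2$ such that, near that point,
\[
g=|\operatorname{Re}\zeta^{n/2}|,\qquad X\setminus D_0=\{g=0\}.
\]
The branches of $f$ in adjacent sectors extend to different functions.
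\end{theorem}

So near its free points $\partial D_0$ consists of analytic arcs that meet at equal angles and have the $S$-property. The theorem holds, with the same proof, for the set $D_0$ of Theorem \ref{T3} and $g=\pi_*w_{D_0}$.

\section{Examples}\label{S5}

In the first two examples $X=\Cb$, $\nu=\delta_\infty$, and $z=\frac12(w+1/w)$.

\subsection{Equality in the Stability Theorem}\label{E1}
Let $f(z)=1/\sqrt{z^2-1}$. Then $\R$ is the $w$-sphere without $0$ and $\pm1$. For $D_0=\Cb\setminus[-1,1]$ we have $\hat u_{D_0}=\log|w|$. By Theorem \ref{T4} this set is extremal, and $\kappa=0$. Hence equality holds in \eqref{classical} for every admissible $K$.

\subsection{The $S$-Property Is Not Sufficient}
Let $\Gamma$ be the circle through $\pm1$ with center $ia$, $a>0$. Its exterior corresponds to the complement of a circular arc $K$ in the $z$-plane, and $\capa K=\frac12\sqrt{1+a^2}$. Intersect the closed disc bounded by $\Gamma$ with the closed unit disc. Let $F(w)$ be holomorphic outside this lens, with its boundary as natural boundary, and put $f(z)=F(w)$ near infinity.

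Both $K$ and $[-1,1]$ are admissible, so $K$ is not minimal. Yet at every point of $K$ the continuation of $f$ from one side has a non-polar singularity. Thus $\Cb\setminus K$ has the $S$-property in the sense of \cite[Definition 9]{St12}, with $E_0=K$ and no arcs $J_j$. The sufficiency statement \cite[Theorem 11]{St12} is therefore false as it stands, and Theorem \ref{T4} replaces it.

\subsection{Non-Uniqueness}
Let $X$ be parabolic, and let $E$ be a finite set that splits into two parts $E_\pm$ of equal mass. Take $f=\pm1$ near $E_\pm$. The case $\delta_i=0$ in the proof of Proposition \ref{P3} produces a continuum of extremal sets. So for finite $E$ the condition on $(X,\nu)$ in Theorem \ref{T2}(iii) is exact. For $\nu=\delta_0+\delta_\infty$ on $\Cb$ these sets are the complements of the circles $|z|=r$; compare \cite[Section 3.3]{Rak}.

\subsection{Minimality Is Needed in Theorem \ref{T1}(iii)}
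The lemniscates $|(z^n-1)(z^n-2^n)|\le1$ are uniformly bounded and have capacity $1$. Their Green functions tend to $\frac12\log^+|z|+\frac12\log\max(|z|,2)$. So their equilibrium measures tend to a measure with mass $\frac12$ on each of the circles $|z|=1$ and $|z|=2$, which is not an equilibrium measure. Hence \cite[Question 3]{Ko} has a negative answer.

\section{Methodological and Historic Remarks}\label{S6}

Apart from \cite{St85,St12,Ko}, the closest earlier results assume finitely many branch points. In the classical problem, existence in that case was proved by Perevoznikova and Rakhmanov in an unpublished manuscript (see \cite{Ko}). Baratchart, Stahl, and Yattselev \cite{BSY} proved existence and uniqueness in the weighted problem when a circle separates $E$ from the branch points. Buslaev \cite{Bu} proved existence for finite $E$. Buslaev and Suetin \cite{BS} derived the $S$-property for minimizers that consist of finitely many continua. On compact surfaces of higher genus, Bertola \cite{Be} proved existence and uniqueness for one pole, finitely many anchor points, and a prescribed connectivity pattern, building on Chirka's potential theory \cite{Ch}.

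The passage from $u$ to $\hat u$, the variation in Lemma \ref{L2}, and the resulting differential inequality are adapted from the work of Conti, Terracini, and Verzini on finitely many segregated densities in a Euclidean domain \cite[Section 5]{CTV}. A function in $\A$ can be viewed as a map into a star-shaped tree, with $d$ as the distance. Inequality \eqref{stab} then expresses the convexity of energy for nonpositively curved targets, as in Gromov and Schoen \cite{GS}. Wolf \cite{Wo} obtained Jenkins--Strebel differentials from harmonic maps into graphs, and the proof of Theorem \ref{T6} uses the Hopf differential in the same spirit. Stahl's convex combinations of sets and his reflected Green function \cite[Sections 9.5 and 10.2]{St12} anticipate both the convexity and the function $\hat u$.

We do not treat external fields other than those of positive measures, such as the polynomial fields covered by \cite{Rak}. We make no claim about the shape of $\partial D_0$ on $E$ or at non-free points, beyond what Theorems \ref{T4} and \ref{T6} contain.

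\section{Proofs I}\label{S7}

In this section we characterize the minimizers of $J$ and prove that they exist.

\subsection{Three Lemmas}

The lemmas of this subsection remain valid for $\nu=0$, $\phi=0$, and any compact set $E\ne X$.

Let $\A_c$ consist of the $u\in\A$ with compact support. By \eqref{fibre}, for finitely many compactly supported functions on $\R$ there is an open set $N$, $E\subset N\subset\pi U$, such that their supports miss $\pi^{-1}(N)\setminus U$. We can then choose $\phi$ with support over $N$. We call such a pair $(N,\phi)$ \emph{adapted} to these functions.

\begin{lemma}\label{L1}
(a) Let $w\in\HH(\R)$ be nonzero at no more than $l$ points of almost every fibre. Then $\pi_*w\in\HH(X)$, $\nabla\pi_*w=\pi_*\nabla w$, and $\|\pi_*w\|\le\sqrt l\,\|w\|$. If $w=0$ q.e.\ outside an open set $G$, then $\pi_*w=0$ q.e.\ outside $\pi G$.

(b) For $u\in\A$ there are $u^j\in\A_c$ such that $0\le u^j\le u$, $u^j=u$ near $E$, $u^j\to u$ q.e., and $\|u^j-u\|\to0$. Moreover $J(u^j)\to J(u)$, $\hat u^j\to\hat u$ in $L^1_{\mathrm{loc}}$, and $\|d(u^j,u')-d(u,u')\|\to0$ for each $u'\in\A$.
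\end{lemma}

\begin{proof}
(a) Take $\eta_j\in C_c^\infty(\R)$ converging to $w$ a.e.\ and in norm, and put
\[
w_j=\min(w_+,|\eta_j|)-\min(w_-,|\eta_j|).
\]
Then $w_j$ has compact support, $|w_j|\le|w|$, and $w_j\to w$ a.e.\ and in norm by (F1). For $w_j$ the assertions follow from a partition of unity and the Cauchy--Schwarz inequality in each fibre. In the same way $\|\pi_*(w_j-w_k)\|\le\sqrt l\,\|w_j-w_k\|$. Since $\pi_*w_j\to\pi_*w$ a.e., (F2) lets us pass to the limit.

(b) Take $\chi_1\in C_c^\infty(U)$ with $0\le\chi_1\le1$ and $\chi_1=1$ on $\supp\phi$. Apply the construction in (a) to $w=(1-\chi_1)u\in\HH(\R)$, put $u^j=\chi_1u+w_j$, and pass to a subsequence using (F2). The convergence of $J(u^j)$ follows. The function $v=u-\phi$ satisfies the hypothesis of (a) with $l=2$, so $\pi_*u$ is locally integrable, and $\hat u^j\to\hat u$ by dominated convergence. Finally $|u^j-u'|\to|u-u'|$ in norm by (F1), and (a) applies to the difference.
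\end{proof}

By \eqref{fibre}, $\phi^\circ$ is smooth. So for $u=\phi+v\in\A$ the functions $u^\circ$ and $\hat u-\phi=v-u^\circ$ lie in $\Wl(\R)$, and $d(u,u')\in\HH(X)$. The distribution
\[
\kappa_u=L\hat u-\nu
\]
does not depend on $\phi$. It acts on compactly supported $\eta\in W^{1,2}$ by $\kappa_u(\eta)=\langle\hat u-\phi,\eta\rangle-\int\eta\,d\tau$. Inspection of a single fibre shows that, almost everywhere,
\begin{equation}\label{point}
u=\hat u_+,\qquad |\hat u|=(\pi_*u)\circ\pi,\qquad d(u,u')\circ\pi=|\hat u-\hat u'|\ \text{ on }\{u>0\}.
\end{equation}

\begin{lemma}\label{L2}
Let $u\in\A_c$, let $B$ be a sheet, and let $0\le\eta\in C_c^\infty(B)$. Then $u_\eta=(\hat u+\hat\eta)_+$ belongs to $\A_c$, and
\[
J(u_\eta)=J(u)+2\kappa_u(\eta)+\|\eta\|^2 .
\]
\end{lemma}

\begin{proof}
We have $u_\eta-u=(\eta-u^\circ)_+-\min(u,\eta^\circ)$. This is a compactly supported $W^{1,2}$ function, since $\eta^\circ$ is smooth and vanishes near $E$. Over a point of $\pi B$, the function $u_\eta$ can be positive only at the point of $B$ if $\hat u+\eta\ge0$ there. Otherwise it is positive only at the point that carries $u$. So $u_\eta\in\A_c$, and $\pi_*u_\eta=|\hat u+\eta|$ on $\pi B$, with the right side evaluated on $B$.

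Let $(N,\phi)$ be adapted to $u$ and $\eta$. Over $N$ only the points of $U$ contribute to $J$, and there $u_\eta=u+\eta$ and $v=\hat u-\phi$. Over $\pi B\setminus N$ we have $\phi=0$, and the sum of the squared gradients over the fibre changes from $|\nabla\hat u|^2$ to $|\nabla(\hat u+\eta)|^2$. Elsewhere nothing changes. Hence
\[
J(u_\eta)-J(u)=2\langle\hat u-\phi,\eta\rangle+\|\eta\|^2-2\int\eta\,d\tau.\qedhere
\]
\end{proof}

\begin{lemma}\label{L3}
Fix $u_0\in\A$ and put $\Lambda(u)=J(u)-\|d(u,u_0)\|^2$. For $u,u'\in\A_c$,
\[
\Lambda(u)-\Lambda(u')=2\kappa_{u_0}(u-u').
\]
\end{lemma}

\begin{proof}
Let $(N,\phi)$ be adapted to $u$ and $u'$. Write $u=\phi+v$, $s=\hat u_0-\phi$, and $d=d(u,u_0)$. Over $N$, the function $v$ vanishes off $U$, and $d=|v-s|$ with the right side evaluated on $U$. Over $X\setminus N$ we have $v=u$ and $s=\hat u_0$. There, by \eqref{point}, $d=|v-s|$ evaluated at the point of the fibre where $u>0$, and $d=\pi_*u_0$ if there is no such point. Also $|\nabla s|=|\nabla\pi_*u_0|$ at every point of such a fibre. Thus, almost everywhere in $X$,
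\[
|\nabla d|^2=\pi_*\bigl(|\nabla v|^2-2\nabla v\cdot\nabla s\bigr)+e .
\]
Here $e$ equals $|\nabla s|^2$, evaluated on $U$, in $N$, and $|\nabla\pi_*u_0|^2$ outside $N$. It is integrable and is the same for $u$ and $u'$. Integration gives $\Lambda(u)=2\langle v,s\rangle-2\int v\,d\tau-\frac1{2\pi}\int e$, and likewise for $u'$.
\end{proof}

\subsection{The Minimizers of $J$}

If $\kappa_u\ge0$, then $L\hat u\ge0$, and we take $\hat u$ in its superharmonic version. The set $\{\hat u>0\}$ is then open. It is a sheet, since $u$ cannot be positive a.e.\ on two disjoint discs with the same projection. Both sides of $u=\hat u_+$ are quasi-continuous, so $u=0$ q.e.\ outside this sheet.

\begin{proposition}\label{P2}
A function $u_0\in\A$ minimizes $J$ on $\A$ if, and only if, $\kappa=\kappa_{u_0}$ is a positive measure that vanishes on $D_0=\{\hat u_0>0\}$. In that case, for all $u\in\A$,
\begin{equation}\label{ident}
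J(u)-J(u_0)=\|d(u,u_0)\|^2+2\int u\,d\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Let $u_0$ be a minimizer. Apply Lemma \ref{L2} to $u_0^j$ and $t\eta$, $t>0$, and let $j\to\infty$. This gives $2t\kappa(\eta)+t^2\|\eta\|^2\ge0$, so $\kappa(\eta)\ge0$. By a partition of unity $\kappa\ge0$. If $\eta\in C_c^\infty(D_0)$, then $\hat u_0$ has a positive lower bound on $\supp\eta$, so $u_0+t\eta\in\A$ for small $|t|$. Since $\hat u_0=u_0$ in $D_0$, we get $\kappa(\eta)=0$.

Conversely, assume the condition. By (F5), $\kappa$ does not charge polar sets. So $u_0=0$, and hence $u_0^j=0$, holds $\kappa$-a.e. For $u\in\A_c$, Lemma \ref{L3} and (F5) give $\Lambda(u)-\Lambda(u_0^j)=2\int u\,d\kappa$. As $\Lambda(u_0^j)\to J(u_0)$, this is \eqref{ident}. For general $u$ use the approximants $u^j$; here $\int u^j\,d\kappa\to\int u\,d\kappa$ by Fatou's lemma and $u^j\le u$. Finally, \eqref{ident} shows that $u_0$ is a minimizer.
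\end{proof}

\begin{lemma}\label{L4}
If $u_0$ is a minimizer, then $D_0=\{\hat u_0>0\}$ is admissible and contains $\{p>k\}$ for all large $k$.
\end{lemma}

\begin{proof}
Near $E$ we have $L(\hat u_0-\phi)=\kappa\ge0$, so $\hat u_0\ge\phi-C$ there. For large $k$ it follows that $\{p>k\}=\{\phi>k\}\subset D_0$.

Suppose that a component $\Omega\subset\R_i$ of $D_0$ misses $E$. By Lemma \ref{L6} in Section \ref{S9} it misses $\{\phi>k\}$. The function $w=(u_0-\phi)+\min(\phi,k)\in\HH(\R)$ equals $u_0$ outside $\{\phi>k\}$. By (F3), $w\in\HH(D_0)$ and $u_01_\Omega=w1_\Omega\in\HH(\Omega)$. Being harmonic in $\Omega$, this function is orthogonal to $C_c^\infty(\Omega)$, so its norm is zero. It is therefore a.e.\ equal to a positive constant on $\R_i$. Then $\hat u_0$ is constant on $\R_i$, which contradicts $L\hat u_0\ge\nu$.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{P3}
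If the problem is nondegenerate, then $J$ has a minimizer in $\A$. If this minimizer is unique, then every minimizing sequence has a subsequence that converges to it a.e. If the problem is degenerate, then $J$ takes arbitrarily negative values on the sets $\A(G)$, where $G$ ranges over all sheets.
\end{proposition}

\begin{proof}
Call $\R_i$ \emph{trivial} if it is parabolic and $\pi$ is injective on it. Then $X$ is parabolic and $X\setminus\pi\R_i$ is polar. Put $\delta_i=2\nu(\R_i)-\nu(E)$.

The problem is degenerate exactly if some trivial $\R_i$ has $\delta_i>0$. In one direction take $P=X\setminus\pi\R_i$. In the other, the lift of $X\setminus P$ is open and closed in the connected set $\R_i\setminus\pi^{-1}(P)$ for some $i$. It therefore equals that set, and so $\R_i$ is trivial with $\delta_i>0$.

\emph{Step 1: a formula.} Let $\R_i$ be trivial. Put $\varepsilon=1$ on $\R_i$ and $\varepsilon=-1$ elsewhere, and let $\tau'=\pi_*(\varepsilon\tau)$, so that $\tau'(X)=\delta_i$. We claim that for all $u=\phi+v\in\A$,
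\begin{equation}\label{Jprime}
J(u)=J'(w)+C_0,\qquad w=\pi_*(\varepsilon v),\quad J'(w)=\|w\|^2-2\int w\,d\tau',
\end{equation}
with $C_0$ independent of $u$. Indeed, a change of $\phi$ adds constants to $J$ and to $J'$. If $\phi$ is adapted to $u,u'\in\A_c$, then $J=J'$ for both functions, because $v$ lives on one point of each fibre. So $J-J'$ is constant on $\A_c$, and on $\A$ by Lemma \ref{L1}.

\emph{Step 2: some trivial $\R_i$ has $\delta_i\ge0$.} If $\delta_i>0$, put $w_0=0$. If $\delta_i=0$, let $w_0$ minimize $J'$ on $\HH(X)$, which is possible by Poincar\'e's inequality. After truncation at $\pm\max_{\supp\tau'}|w_0|$ it is still a minimizer, so we may take it bounded. It is smooth because $Lw_0=\tau'$.

For $t>\sup|w_0|$ put $F=\pi_*(\varepsilon\phi)+w_0+t$. Define $u_t=F_+\circ\pi$ on $\R_i$, $u_t=F_-\circ\pi$ on $U\setminus\R_i$, and $u_t=0$ elsewhere. Write $b=(w_0+t)\circ\pi$. Then
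\[
u_t-\phi=b-\min(\phi^\circ,b)\ \text{ on }\R_i,\qquad u_t-\phi=-\min(\phi,b)\ \text{ off }\R_i .
\]
By (F4) and (F6) this function lies in $\HH(\R)$, so $u_t\in\A$. The function $u_t$ is lower semicontinuous, and $G=\{u_t>0\}$ is a sheet. Since $\pi_*(\varepsilon u_t)=F$ a.e., \eqref{Jprime} gives
\[
J(u_t)=J'(w_0)-2t\delta_i+C_0 .
\]
If $\delta_i>0$, this tends to $-\infty$. If $\delta_i=0$, all the $u_t$ are minimizers.

\emph{Step 3: every trivial $\R_i$ has $\delta_i<0$.} We show that on each set $\{J\le M\}$, and for each compact $Q\subset\R_i$,
\begin{equation}\label{coerc}
\|v\|_{L^2(Q)}\le C(1+\|v\|).
\end{equation}
If $\R_i$ is hyperbolic, this is (F4). If $\pi$ is not injective on $\R_i$, take two disjoint discs in $\R_i\setminus E$ with the same projection. On at least half of one of them $u=0$, and there $|v|=\phi$ is bounded. So \eqref{coerc} follows from Poincar\'e's inequality.

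If $\R_i$ is trivial, take a disc $B\subset\R_i$ over which $\phi$ vanishes, and let $a$ be the mean of $w$ over $\pi B$. By \eqref{Jprime} and Poincar\'e's inequality,
\[
M\ge\|w\|^2-C\|w\|+2|\delta_i|\,a+C_0 ,
\]
so $a$ is bounded above. On $B$ we have $v=w_+\circ\pi$. Hence $\|v\|_{L^2(B)}\le C(1+\|w\|)\le C(1+\sqrt2\,\|v\|)$, and \eqref{coerc} follows again.

By \eqref{coerc} and the definition of $J$, both $\|v\|$ and the local $L^2$ norms of $v$ are bounded on $\{J\le M\}$. Thus a minimizing sequence has an a.e.\ convergent subsequence. The conditions that define $\A$ survive a.e.\ limits, and by (F2) the limit is a minimizer. Since Step 2 never leads to a unique minimizer, the proof is complete.
\end{proof}

\begin{lemma}\label{L5}
If $G$ is a sheet, $u\in\A(G)$, and $\epsilon>0$, then $c(D)<J(u)+\epsilon$ for some admissible $D\supset E$.
\end{lemma}

\begin{proof}
Choose $j$ with $J(u^j)<J(u)+\epsilon$. Let $N$ be adapted to $u^j$, and let $N'$ be open with $E\subset N'\Subset N$. Remove from $G$ the closed set $\pi^{-1}(\overline{N'})\setminus U$, and add $U\cap\pi^{-1}(N')$. The result is a sheet $G'\supset E$ with $u^j\in\A(G')$. Let $D$ be the union of the components of $G'$ that meet $E$, and take $\supp\phi\subset D$. By (F3), $u^j1_D\in\A(D)$, and $J(u^j1_D)\le J(u^j)$.
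\end{proof}

\section{Proofs II}\label{S8}

\subsection{Proof of Proposition \ref{P1}}

The set $\A(D)$ is convex because $D$ is a sheet, and differences of its elements lie in $\HH(D)$ by (F3). Suppose that $u\in\A(D)$ and that a component $\Omega\subset\R_i$ of $D$ is parabolic. Then $\R_i\setminus\Omega$ is polar, and $J(u+t1_\Omega)=J(u)-2t\nu(\R_i)$. So $c(D)=-\infty$.

If $c(D)$ is finite, $\HH(D)$ is therefore a Hilbert space. By the parallelogram law and (F2), minimizing sequences converge to a unique minimizer $u_D$. The variations $u_D+t\eta$, with $0\le\eta\in C_c^\infty(D)$ and $t>0$, give $Lu_D\ge\nu$ in $D$. Each component has positive $\nu$-measure, so $u_D>0$ in $D$. Small negative $t$ are then allowed too, and $Lu_D=\nu$.

If $E\subset D$, take $\supp\phi\subset D$, so that $\phi\in\A(D)$. When all components are hyperbolic, the minimizer of $J$ on $\phi+\HH(D)$ is
\[
\phi+\int g_D(\cdot,y)\,d\tau(y)=\int g_D(\cdot,y)\,d\nu(y)\ge0 .
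\]
Hence $c(D)=-\iint g_D\,d\tau\,d\tau$. Now take $\supp\phi\subset D\cap D'$. Functions harmonic near $\supp\phi$ have the same integral against $\nu$ and $\tau$. Applying this to $g_D-g_{D'}$ in each variable gives \eqref{green}. \qed

\subsection{Proof of Theorem \ref{T2}(i) and (ii)}

In the degenerate case, Proposition \ref{P3} and Lemma \ref{L5} show that both infima in (i) are $-\infty$.

Otherwise there is a minimizer $u_0$. The set $D_0=\{\hat u_0>0\}$ is admissible by Lemma \ref{L4}, and $u_0\in\A(D_0)$. Hence
\[
m=c(D_0)=\min_\A J,\qquad u_0=u_{D_0},
\]
and Lemma \ref{L5} completes the proof of (i).

If $c(D)=m$, then $u_D$ minimizes $J$ on $\A$. By Proposition \ref{P1}, $D\subset\{\hat u_D>0\}$. The difference is polar because $u_D=0$ q.e.\ outside $D$. If moreover $D\supset D_0$, then $u_D=u_0$ by uniqueness in $\A(D)$, and so $D=D_0$. Thus \emph{the extremal sets are exactly the sets $\{\hat u_0>0\}$, where $u_0$ minimizes $J$}. Together with Lemma \ref{L4} this proves (ii). \qed

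\subsection{Proof of Theorem \ref{T2}(iii)}

Let $u_0\ne u_1$ be minimizers, with extremal sets $D_0,D_1$ and measures $\kappa_0,\kappa_1$. By \eqref{ident}, $d(u_0,u_1)$ is a constant $t>0$. As it lies in $\HH(X)$, the surface $X$ is parabolic. By Lemma \ref{L1}(a), $d(u_0,u_1)=0$ q.e.\ on the closed set $Z=X\setminus\pi(D_0\cup D_1)$, so $Z$ is polar. We have $\nu(Z)=0$ by (F8), since $p<\infty$ on $Z\cap E$.

\emph{Step 1: the function $h$.} By \eqref{point}, the function $\hat u_1-\hat u_0\in\Wl$ has modulus $t$ a.e.\ on $D_0\cup D_1$. So this set splits into two disjoint open sets: $A$, where $\hat u_1=\hat u_0+t$, and $B$, where $\hat u_1=\hat u_0-t$. Clearly $A\subset D_1$ and $B\subset D_0$. Hence both are sheets, and $L\hat u_0=\nu$ on both. Put $\nu_+=\nu|_A$ and $\nu_-=\nu|_B$; then $\nu=\nu_++\nu_-$.

Define $h$ on $X\setminus Z$ by $h\circ\pi=\hat u_0$ on $A$ and $h\circ\pi=-\hat u_0$ on $B$. The two definitions agree a.e.\ on $\pi A\cap\pi B$, because $u_0$ lives on $B$ there. By \eqref{fibre} and \eqref{point},
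\begin{equation}\label{heq}
Lh=\nu_+-\nu_-\ \text{ in }X\setminus Z,\qquad |h|=\pi_*u_0,\qquad|h+t|=\pi_*u_1 .
\end{equation}

\emph{Step 2: the first equation in \eqref{heq} holds in all of $X$.} Near a point of $Z\setminus E$, the function $h$ is harmonic off $Z$ and has finite Dirichlet integral, so (F7) applies.

Let $z\in Z\cap E$. We work in a small disc about $z$ in $U$, identified with its projection. There $|h|=|\hat u_0|$. So the functions $s_\pm=\hat u_0\pm h$ are bounded below, and $s_+s_-=0$ a.e. Off $Z$,
\begin{equation}\label{spm}
Ls_\pm=\kappa_0+2\nu_\pm\ge0 .
\end{equation}
By (F7) both functions extend superharmonically across $Z$. Their Riesz measures add up to $2(\nu+\kappa_0)$, which does not charge $Z$. Hence \eqref{spm} holds in the whole disc, and the claim follows by subtraction.

\emph{Step 3: the supports of $\nu_+$ and $\nu_-$ are disjoint.} A point of $E\setminus Z$ lies in $A$ or $B$, and one of the two measures vanishes near it. Let $z\in Z\cap E$. Then $\hat u_0(z)\le0$ and $\hat u_1(z)\le0$. Since $|\hat u_0|+|\hat u_1|\ge t$ a.e., (F6) shows that one of these two values is negative. We may assume $\hat u_0(z)<0$; in the other case use $\hat u_1$ and $h+t$ in place of $\hat u_0$ and $h$.

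By (F6), $s_+s_-=0$ at every point where both factors are finite, in particular at $z$. So, say, $s_+(z)<0=s_-(z)$. By (F6) applied to $s_++s_-$, and by lower semicontinuity, there is a small circle about $z$ on which $s_-$ is finite and $s_+<0$. On this circle $s_-=0$. By the minimum principle $s_-\ge0$ inside it, and then $s_-\equiv0$ because $s_-(z)=0$. By \eqref{spm}, $\nu_-$ vanishes near $z$. If instead $s_-(z)<0=s_+(z)$, then $\nu_+$ vanishes near $z$.

\emph{Step 4: the masses are equal.} Put $E_\pm=\supp\nu_\pm$. By (F4) there are $\eta_j\in C_c^\infty(X)$, equal to $1$ on a fixed neighborhood of $E$, with $\|\eta_j\|\to0$. Outside that neighborhood $|\nabla h|=|\nabla\pi_*u_0|$ is square integrable. Hence $\nu(E_+)-\nu(E_-)=\langle h,\eta_j\rangle\to0$. \qed

\subsection{Proofs of Theorems \ref{T4} and \ref{T5}}

If $c(D)=m$, then $u_D$ is a minimizer, and $L\hat u_D\ge\nu$ by Proposition \ref{P2}. Conversely, let $\kappa_{u_D}\ge0$. This measure vanishes on $D$ by Proposition \ref{P1}, and on the polar set $\{\hat u_D>0\}\setminus D$ by (F5). So $u_D$ is a minimizer by Proposition \ref{P2}, and $c(D)=m$. If $E\subset D$, then $L\hat u_D=\nu$ near $E$ in any case, which gives the last assertion of Theorem \ref{T4}.

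Identity \eqref{stab} is \eqref{ident} with $u=u_D$. Now let $D_0$ be unique and $c(D_n)\to m$. Put $d_n=d(u_{D_n},u_{D_0})$, so that $\|d_n\|\to0$. By Proposition \ref{P3}, every subsequence has a further subsequence along which $u_{D_n}\to u_{D_0}$ a.e. Along it, $d_n\to0$ a.e.\ on $\pi D_0$ by \eqref{point}. Poincar\'e's inequality then gives $d_n\to0$ in $\Wl(X)$. \qed

\subsection{Proof of Theorem \ref{T1}}

Take $X=\Cb$ and $\nu=\delta_\infty$. If the problem is degenerate, then $\pi$ is injective on $\R$, and the polar set $K_0=\Cb\setminus\pi\R$ is admissible and lies in every admissible set. Otherwise (i) follows from Theorem \ref{T2} and Proposition \ref{P1}. Part (ii) is \eqref{stab} together with the example in Section \ref{E1}.

For (iii), note that $|g_{K_n}-g_{K_0}|\le d_{K_n}$, and that $d_{K_n}\to0$ in $L^2(\Cb)$ by Theorem \ref{T5}. Taking Laplacians, we see that the equilibrium measures converge as distributions. Being probability measures, they converge weak$^*$. \qed

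\subsection{Proof of Theorem \ref{T6}}

Write $u_0=u_{D_0}$. Let $V$ be a disc as in the definition of a free point, with $\overline V\cap E=\emptyset$, and let $\phi$ vanish over $V$. Over $V$, the sheet $D_0$ is contained in a countable union of discs $V_l\subset\R$, each projecting bijectively onto $V$. Two sections of $\pi$ over a connected set coincide if they meet. So the $V_l$ are disjoint, and their family is locally finite in $\pi^{-1}(V)$.

Let $\Phi_t$ be the flow of a smooth vector field $\xi$ with compact support in $V$. Lift it to each $V_l$ and extend it by the identity. We obtain a quasiconformal diffeomorphism of $\R$, and composition with it preserves $\HH(\R)$. Composing $u_0$ with it gives an element of $\A$ whose value of $J$ differs from $m$ by
\[
\frac1{2\pi}\int_V\bigl(|\nabla(g\circ\Phi_t)|^2-|\nabla g|^2\bigr).
\]
The derivative at $t=0$ must vanish. This gives $\operatorname{Re}\int_V(\partial_zg)^2\,\partial_{\bar z}\xi\,dx\,dy=0$ for all $\xi$. By Weyl's lemma $q$ is holomorphic in $V$. Since $|q|=|\nabla g|^2$ is locally integrable in $X\setminus E$, isolated singularities of $q$ there are at most simple poles.

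It also follows that $g$ is locally Lipschitz in $V$. On a disc where $g>0$, each quotient $(u_0|_{V_l})/g$ is a Sobolev function with values in $\{0,1\}$, hence constant. So $u_0$ lives on a single $V_l$ over that disc, and the disc lies in $D_0$. Thus $D_0\cap V=\{g>0\}\cap V$. The function $g$ is harmonic on this set, and therefore subharmonic in $V$.

At a point of $\partial D_0\cap V$ we have $g=0$ and $q\not\equiv0$. Choose a coordinate $\zeta$ centered there with $q=(d\zeta^{n/2})^2$. In each of the $n$ sectors where $\operatorname{Re}\zeta^{n/2}\ne0$, use as coordinate the branch $x+iy=\zeta^{n/2}$ with $x>0$. Then $(g_x-ig_y)^2=1$ a.e., so $g_y=0$ and $g_x=\pm1$. Thus $g$ is a nonnegative convex function of $x$ with slope $\pm1$, and it tends to $0$ as $x\to0$. Hence $g=x$.

If two adjacent sectors were carried by the same $V_l$, then $\hat u_0$ would equal $|x|$ near a point of their common side. This function is not superharmonic. \qed

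\subsection{Proof of Theorem \ref{T3}}

We use Lemmas \ref{L1}--\ref{L3} with $\nu=0$ and $\phi=0$, so that $J(u)=\|u\|^2$. Let $\A^1$ be the set of $u\in\A$ with $u\ge1$ q.e.\ on $E$. Truncation at $1$, Rellich's theorem, and (F2) give a minimizer $u_0\le1$ of $J$ on $\A^1$.

The approximants of Lemma \ref{L1} and the variations of Lemma \ref{L2} preserve $\A^1$. As in Proposition \ref{P2}, it follows that $\kappa=L\hat u_0\ge0$, and that $\kappa=0$ on $D_0\setminus E$, where $D_0=\{\hat u_0>0\}$. We have $\hat u_0=1$ q.e.\ on $E$, and hence everywhere on $E$, because $E$ is nowhere thin. So $E\subset D_0$.

Suppose that a component $\Omega\subset\R_i$ of $D_0$ misses $E$. As in Lemma \ref{L4}, $u_01_\Omega$ is then a positive constant a.e.\ on $\R_i$. This is impossible, since $E\cap\R_i$ lies in other components of $D_0$. Thus $D_0$ is admissible. It minimizes $C$, and $w_{D_0}=u_0$.

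For $u\in\A^1$ we have $u^k\ge u_0^j$ both q.e.\ on $E$ and q.e.\ outside $D_0$, hence $\kappa$-a.e. Lemma \ref{L3} gives $\Lambda(u^k)\ge\Lambda(u_0^j)$. In the limit,
\[
\|u\|^2\ge\|u_0\|^2+\|d(u,u_0)\|^2 .
\]
For $u=w_D$ this is the stated inequality. If $C(D)=C(D_0)$, then $d(w_D,u_0)$ is constant. By \eqref{fibre} and Lemma \ref{L1}(a) it vanishes q.e.\ on the nonpolar set $E$. So $w_D=u_0$. Since $w_D$ is superharmonic and positive in $D$, we conclude that $D\subset D_0$. \qed

\section{Some Facts from Potential Theory}\label{S9}

Besides Poincar\'e's inequality and Rellich's theorem, we have used that Sobolev functions agreeing on a set have a.e.\ equal gradients there, and that a two-valued Sobolev function on a domain is constant.

The space $\HH(Y)$ is the extended Dirichlet space of the Dirichlet integral on $Y$. For the following properties see \cite[Chapters 1 and 2]{FOT} and \cite[Chapters 1--3]{CF}.

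\begin{itemize}
\item[(F1)] $\HH(Y)$ is a vector lattice, is stable under truncation, and contains the compactly supported $W^{1,2}$ functions. If $w_j\to w$ a.e.\ and in norm, then $|w_j|\to|w|$ in the same sense.

\item[(F2)] Let $w_j\in\HH(Y)$ have bounded norms and converge a.e.\ to a finite function $w$. Then $w\in\HH(Y)$, $\|w\|\le\liminf\|w_j\|$, and $w_j\to w$ in $L^2_{\mathrm{loc}}$. Suitable convex combinations of the $w_j$ converge to $w$ q.e. If $\|w_j-w\|\to0$, a subsequence does.

\item[(F3)] For open $G\subset Y$, extension by zero identifies $\HH(G)$ with the set of $w\in\HH(Y)$ that vanish q.e.\ outside $G$. If $G'$ is a union of components of $G$, then $w1_{G'}\in\HH(G')$ for all $w\in\HH(G)$.

\item[(F4)] Let $Y$ be connected. If it is hyperbolic, then $\HH(Y)$ is a Hilbert space, $\|w\|_{L^2(Q)}\le C_Q\|w\|$ for compact $Q$, and the Green potential of a smooth compactly supported $\tau$ minimizes $\|w\|^2-2\int w\,d\tau$. If it is parabolic, then $\HH(Y)$ contains every $w\in\Wl$ of finite norm, and there are test functions of arbitrarily small norm that equal $1$ on a given compact set. A subdomain of $Y$ is parabolic exactly if $Y$ is parabolic and the complement of the subdomain is polar.

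\item[(F5)] Let $w\in\Wl$, let $\tau$ be smooth, and let $\kappa=Lw-\tau\ge0$. Then $\kappa$ does not charge polar sets, and $\langle w,\eta\rangle-\int\eta\,d\tau=\int\eta\,d\kappa$ for all compactly supported $\eta\in W^{1,2}$.
\end{itemize}

The remaining facts are local and classical; see \cite{AG,Ran}.

\begin{itemize}
\item[(F6)] A distribution $s$ with $Ls\ge0$ is given by a unique superharmonic function. This function is lower semicontinuous and quasi-continuous, and $\min(s,k)\in\Wl$ for every $k$. If $s(z)<\infty$, then the mean of $|s-s(z)|$ over small discs about $z$ tends to zero. Moreover, for each $\epsilon>0$ there are arbitrarily small circles about $z$ on which $s<s(z)+\epsilon$.

\item[(F7)] Closed polar sets do not disconnect a domain. They are removable for superharmonic functions that are locally bounded below, and for harmonic functions with finite Dirichlet integral.

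\item[(F8)] The restriction of $\nu$ to a Borel set on which $p$ is finite does not charge polar sets. It is a countable sum of positive measures with continuous potentials.
\end{itemize}

\begin{lemma}\label{L6}
For large $k$, every component of $\{p>k\}$ meets $E$.
\end{lemma}

\begin{proof}
For large $k$ the open set $\{p>k\}$ is relatively compact in $U$. Suppose that a component $V$ has $\nu(V)=0$. By (F8), the restriction of $\nu$ to $\{p\le k\}$ is a countable sum of measures with continuous potentials. The restriction to the open set $\{p>k\}\setminus V$ is a countable sum of measures with compact supports disjoint from $\overline V$. The potential of any finite partial sum is thus continuous on $\overline V$, harmonic in $V$, and at most $k$ on $\partial V$. So it is at most $k$ in $V$. In the limit $p\le k$ in $V$, which is a contradiction.
\end{proof}

\end{document}
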